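\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}

\title[Short proofs on monochromatic solutions]{Short proofs on monochromatic solutions\\ to linear equations over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dong, Mani, Pham and Tidor proved, with computer assistance, that the equation $x_1+2x_2-x_3-2x_4=0$ is uncommon over $\{1,\dots,n\}$. We give a short proof by hand, in which a random coloring is biased by a sum of three cosines. The same argument applies to $ax_1+bx_2-ax_3-bx_4=0$ whenever $1<b/a<2+\sqrt3$. We also reprove their lower bound on the number of monochromatic solutions without a removal lemma.
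\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How few monochromatic solutions can a linear equation have in a $2$-coloring of $[n]=\{1,\dots,n\}$? Graham, R\"odl and Ruci\'nski~\cite{GRR96} raised this question for $x+y=z$, and that case was settled by Robertson and Zeilberger~\cite{RZ98} and by Schoen~\cite{Sch99}. For most equations the minimum is unknown, and one first asks whether a uniformly random coloring can be beaten. If it can, the equation is called \emph{uncommon over the integers}. Parrilo, Robertson and Saracino~\cite{PRS08} showed that $x-2y+z=0$ is uncommon, and Costello and Elvin~\cite{CE23} did the same for every three-term equation.

Over $\FF_p^n$, Fox, Pham and Zhao~\cite{FPZ21} proved that an equation of even length is common exactly when its coefficients split into canceling pairs. Costello and Elvin conjectured that the equations with such a splitting are precisely the common ones over the integers. Dong, Mani, Pham and Tidor~\cite[Theorem 1.1]{DMPT} found a counterexample. Our main purpose is to give a simple proof of their theorem, in the following form.

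\begin{theorem}[\cite{DMPT}]\label{thm:main}
The equation $x_1+2x_2-x_3-2x_4=0$ is uncommon over the integers. That is, there is $\delta>0$ such that, for all large $n$, some $2$-coloring of $[n]$ makes at most a $\frac18-\delta$ fraction of the solutions monochromatic.
\end{theorem}

The proof in~\cite{DMPT} perturbs the uniformly random coloring, computes the entries of the resulting quadratic form, and passes to a limiting kernel on $[0,1]^2$. It then evaluates that kernel on a step function with thirteen pieces, obtained by rounding a numerically computed eigenvector.

We keep the idea of perturbing, but need neither the kernel nor a computer. Our bias is a small multiple of the derivative of
\begin{equation}\label{eq:F}
F(t)=\sin 4\pi t-\sin 8\pi t+\sin 16\pi t.
\end{equation}
Grouping the solutions by the value of $x_1+2x_2$ turns the quadratic form into a one-variable integral, which equals $\frac38+\frac32-2<0$ by orthogonality of sines. Perturbing a random coloring is also the approach taken for constellations by Butler, Costello and Graham~\cite{BCG10} and by Yang and Mao~\cite{YM26}, and the latter use a trigonometric bias. What is new here is the reduction to one variable and the choice of $F$.

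The argument also gives uncommonness for all small ratios $b/a$ at once. Such a result was suggested on numerical grounds, and left open, in~\cite[Section 5]{DMPT}.

\begin{theorem}\label{thm:range}
If $a,b$ are positive integers with $1<b/a<2+\sqrt3$, then $ax_1+bx_2-ax_3-bx_4=0$ is uncommon over the integers.
\end{theorem}

The other result of~\cite{DMPT} is a lower bound, which extends a theorem of Frankl, Graham and R\"odl~\cite{FGR88} on partition regular systems.

\begin{theorem}[{\cite[Theorem 1.3]{DMPT}}]\label{thm:lower}
Let $B\in\ZZ^{w\times k}$ have rank $w$, and let $r\ge2$. Suppose that, for some $R$, every $r$-coloring of $[R]$ contains a monochromatic solution of $Bx=0$. Then every $r$-coloring of $[n]$ contains $\Omega_{B,r}(n^{k-w})$ monochromatic solutions, provided $n$ is large.
\end{theorem}

By a theorem of Rado~\cite{Rad33}, the hypothesis holds with $r=2$ for a single equation with $k\ge3$ nonzero coefficients that are not all of one sign. Such an equation therefore always has $\Omega(n^{k-1})$ monochromatic solutions, as Costello and Elvin conjectured; this is~\cite[Theorem 1.2]{DMPT}. The proof of Theorem~\ref{thm:lower} in~\cite{DMPT} uses the arithmetic removal lemma for systems, which rests on hypergraph removal. We use only Gallai's multidimensional form of van der Waerden's theorem.

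\subsection*{Paper organization}
Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and is not used afterwards. Section~\ref{sec:uncommon} contains the whole proof of Theorem~\ref{thm:main}, and Section~\ref{sec:remarks} adapts it to Theorem~\ref{thm:range}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
Solutions are ordered tuples, and their entries may repeat. Implied constants may depend on the equation and on the function $F$, but not on $n$.

\subsection*{Uncommon linear equations}
\begin{definition}\label{def:uncommon}
A $k$-term linear equation is \emph{uncommon over the integers} if there is $\delta>0$ such that, for all large $n$, some $2$-coloring of $[n]$ makes at most a $2^{1-k}-\delta$ fraction of its solutions in $[n]^k$ monochromatic.
\end{definition}

An equation with this property is not common in the sense of~\cite[Definition 2.1]{DMPT}, as one sees by taking the indicator function of a color class.

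\subsection*{Riemann sums}
Let $F\colon\RR\to\RR$ be smooth, fix a positive integer $q$, and let $P$ be a residue class modulo $q$. Uniformly in $0\le\alpha\le\beta\le1$,
\begin{equation}\label{eq:riemann}
\sum_{x\in P\cap[\alpha n,\beta n]}F'\Bigl(\frac{x-1/2}{n}\Bigr)=\frac nq\bigl(F(\beta)-F(\alpha)\bigr)+O(1).
\end{equation}
Indeed, the sum has $O(n)$ terms, and the term at $x$ is $\frac nq\int_{x/n}^{(x+q)/n}F'+O(1/n)$. The estimate is unaffected if $O(1)$ terms are added or removed at the ends.

\section{Many monochromatic solutions}\label{sec:lower}

We use the following classical theorem; see~\cite[Section 2.3]{GRS90}.

\begin{theorem}[Gallai]\label{thm:gallai}
For every finite $S\subseteq\ZZ^m$ and every $K$, there is $W$ such that every $K$-coloring of $[W]^m$ contains a monochromatic set $z+\lambda S$ with $z\in\ZZ^m$ and $\lambda$ a positive integer.
\end{theorem}

The proof below colors an integer by the colors of its first $R$ multiples. This is a standard device; see~\cite[Chapter 3]{GRS90} and~\cite[Lemma 2.1]{GGL}, where it produces a single family of solutions. We combine it with averaging in the style of Varnavides~\cite{Var59}.

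\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $m=k-w$, which is positive by hypothesis. Choose a $k\times m$ integer matrix $C$ whose columns form a basis of $\ker B$ over $\mathbb Q$ and whose entries are divisible by $R!$. Call its rows $c_1,\dots,c_k$. Let $W$ be given by Theorem~\ref{thm:gallai} for $K=r^R$ and
\[
S=\{0\}\cup\{c_i/j: i\in[k],\ j\in[R]\}\subseteq\ZZ^m.
\]

Let $\chi$ be an $r$-coloring of $[n]$, and put $M=\lfloor n/(R(mW+1))\rfloor$. For each $(h,d)\in[M]\times[M]^m$, the affine function $\ell(p)=h+p\cdot d$ maps $[W]^m$ into $[1,n/R]$. Color $p\in[W]^m$ by the vector $\bigl(\chi(j\ell(p))\bigr)_{j\in[R]}$, and take a monochromatic set $z+\lambda S$. Since $\{0\}\subsetneq S$, we have $z\in[W]^m$ and $\lambda\in[W]$.

The hypothesis, applied to the coloring $j\mapsto\chi(j\ell(z))$ of $[R]$, gives $y\in[R]^k$ with $By=0$ such that the colors $\chi(y_i\ell(z))$ all agree. Define $x\in[n]^k$ by
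\[
x_i=y_i\,\ell(z+\lambda c_i/y_i),\qquad\text{so that}\qquad x=\ell(z)\,y+\lambda Cd.
\]
The first formula gives $\chi(x_i)=\chi(y_i\ell(z))$, and the second gives $Bx=0$. Thus each of the $M^{m+1}$ pairs $(h,d)$ yields a monochromatic solution $x$.

Since $C$ is injective, $x$ and the data $(\ell(z),y,z,\lambda)$ determine $d$, and then $h=\ell(z)-z\cdot d$. Hence each $x$ comes from at most $nR^kW^{m+1}$ pairs. The number of monochromatic solutions is therefore at least $M^{m+1}/(nR^kW^{m+1})=\Omega(n^m)$.
\end{proof}

\section{An uncommon symmetric four-term equation}\label{sec:uncommon}

Fix positive integers $a,b$ and a smooth, odd function $F\colon\RR\to\RR$ of period $1$. For $x\in[n]$ put
\[
f(x)=F'\Bigl(\frac{x-1/2}{n}\Bigr),\qquad \bar x=n+1-x.
\]
Since $F'$ is even and has period $1$, we have $f(\bar x)=f(x)$. For $s\in\ZZ$ define
\[
u(s)=\sum_{\substack{x,y\in[n]\\ ax+by=s}}f(x),\qquad
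v(s)=\sum_{\substack{x,y\in[n]\\ ax+by=s}}f(y),
\]
and set
\[
Q=\sum_s\bigl(u(s)^2+v(s)^2+4u(s)v(s)\bigr).
\]

\begin{proposition}\label{prop:bias}
If $Q\le-cn^3$ for some constant $c>0$ and all large $n$, then $ax_1+bx_2-ax_3-bx_4=0$ is uncommon over the integers.
\end{proposition}

\begin{proof}
Let $\cS\subseteq[n]^4$ be the set of solutions, so $|\cS|\le n^3$, and write $E_{ij}=\sum_{\cS}f(x_i)f(x_j)$. Grouping the solutions by $s=ax_1+bx_2=ax_3+bx_4$ gives
\[
E_{13}=\sum_s u(s)^2,\qquad E_{24}=\sum_s v(s)^2,\qquad E_{14}=E_{23}=\sum_s u(s)v(s).
\]
The map $(x_1,x_2,x_3,x_4)\mapsto(x_1,\bar x_4,x_3,\bar x_2)$ permutes $\cS$, so $E_{12}=E_{14}$ and $E_{34}=E_{23}$. Hence $\sum_{i<j}E_{ij}=Q$.

Fix a small $\epsilon>0$. Color each $x\in[n]$ independently, red with probability $\frac12(1+\epsilon f(x))$ and blue otherwise. A solution with distinct entries is monochromatic with probability
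\[
\prod_{i=1}^4\frac{1+\epsilon f(x_i)}2+\prod_{i=1}^4\frac{1-\epsilon f(x_i)}2
=\frac18+\frac{\epsilon^2}8\sum_{i<j}f(x_i)f(x_j)+O(\epsilon^4).
\]
Only $O(n^2)$ solutions have a repeated entry. So the expected number of monochromatic solutions is
\[
\frac{|\cS|}8+\frac{\epsilon^2}{8}Q+O(\epsilon^4n^3+n^2).
\]
If $\epsilon$ is small enough and $n$ is then large, this is at most
\[
\frac{|\cS|}{8}-\frac{c\epsilon^2}{16}n^3\le\Bigl(\frac18-\frac{c\epsilon^2}{16}\Bigr)|\cS|.
\]
Some coloring does at least as well as the expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $(a,b)=(1,2)$ and $F$ as in~\eqref{eq:F}. Note that $F$ has period $\frac12$ and that $F(0)=F(1)=0$.

Write $s=tn$ with $0\le t\le3$. As $(x,y)\in[n]^2$ runs over the solutions of $x+2y=s$, the variable $x$ runs over one parity class in an interval, and $y$ runs over all integers in an interval. The table lists these intervals, up to $O(1)$ terms at the ends. Its last two columns follow from~\eqref{eq:riemann} and the periodicity of $F$, and are correct up to $O(1)$.
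\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ccccc}
\toprule
t & x/n & y/n & u(s) & v(s)\\
\midrule
{[0,1]} & [0,t] & [0,\frac t2] & \frac n2F(t) & nF(\frac t2)\\
{[1,2]} & [0,1] & [\frac{t-1}2,\frac t2] & 0 & 0\\
{[2,3]} & [t-2,1] & [\frac{t-1}2,1] & -\frac n2F(t) & -nF(\frac t2)\\
\bottomrule
\end{array}
\]
Both $F(t)$ and $F(t/2)$ have period $1$, so the first and last rows contribute the same main term to $Q$. Summing over $s$ gives
\[
Q=2n^3\int_0^1\Bigl(\tfrac14F(t)^2+F(t/2)^2+2F(t)F(t/2)\Bigr)\,dt+O(n^2).
\]
Now
\begin{align*}
F(t)&=\sin4\pi t-\sin8\pi t+\sin16\pi t,\\
F(t/2)&=\sin2\pi t-\sin4\pi t+\sin8\pi t.
\end{align*}
By orthogonality on $[0,1]$, each of these functions has squared norm $\frac32$, and their inner product is $-1$. Therefore
\[
Q=2n^3\Bigl(\frac38+\frac32-2\Bigr)+O(n^2)=-\frac{n^3}4+O(n^2),
\]
and Proposition~\ref{prop:bias} applies.
\end{proof}

\section{Further remarks}\label{sec:remarks}

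The function $F$ was chosen for two properties. Its period $\frac12$ makes the middle row of the table vanish. Its alternating signs make $F(t/2)$ resemble $-F(t)$, so that $u$ and $v$ tend to have opposite signs and the term $4uv$ outweighs $u^2+v^2$. The second property comes from the usual construction of an approximate eigenvector of a shift, here the dilation $t\mapsto t/2$. In hindsight, the step function of~\cite{DMPT} is also symmetric and nearly $\frac12$-periodic. A longer alternating sum handles other coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
We may assume that $a$ and $b$ are coprime. For an integer $m$ to be chosen, put $N_j=a^{m-j}b^j$ for $0\le j\le m$. These are distinct positive integers. Let
\[
F(t)=\sum_{j=1}^m(-1)^{j-1}\sin(2\pi N_jt),\qquad
G(t)=F(at/b)=\sum_{j=0}^{m-1}(-1)^{j}\sin(2\pi N_jt).
\]
Then $F$ is odd and has period $1/b$. On $[0,1]$, both $F$ and $G$ have squared norm $m/2$, and their inner product is $-(m-1)/2$.

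In the solutions of $ax+by=s$, the variables $x$ and $y$ run over residue classes modulo $b$ and $a$ respectively. By~\eqref{eq:riemann}, the table becomes the following, where $0\le\tau\le1$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ccccc}
\toprule
s/n & x/n & y/n & u(s) & v(s)\\
\midrule
a\tau & [0,\tau] & [0,\frac{a\tau}b] & \frac nbF(\tau) & \frac naG(\tau)\\
t\in[a,b] & [0,1] & [\frac{t-a}b,\frac tb] & 0 & 0\\
b+a\tau & [\tau,1] & [\frac{b-a+a\tau}b,1] & -\frac nbF(\tau) & -\frac naG(\tau)\\
\bottomrule
\end{array}
\]
Hence
\[
Q=2an^3\int_0^1\Bigl(\frac{F^2}{b^2}+\frac{G^2}{a^2}+\frac{4FG}{ab}\Bigr)\,d\tau+O(n^2)
=\frac{m(a^2+b^2-4ab)+4ab}{ab^2}\,n^3+O(n^2).
\]
The hypothesis on $b/a$ gives $a^2+b^2-4ab<0$. So the coefficient of $n^3$ is negative for large $m$, and Proposition~\ref{prop:bias} applies.
\end{proof}

The number $2+\sqrt3$ is the limit of this family of test functions, and we do not claim that it is sharp. The numerical evidence reported in~\cite{DMPT} suggests that no smooth bias works once $b/a$ is large.

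\begin{question}
What is the supremum of the ratios $b/a$ for which $ax_1+bx_2-ax_3-bx_4=0$ is uncommon over the integers?
\end{question}

\begin{thebibliography}{99}

\bibitem{BCG10}
S.~Butler, K.~P. Costello, and R.~Graham.
Finding patterns avoiding many monochromatic constellations.
\emph{Experiment. Math.}, 19(4):399--411, 2010.

\bibitem{CE23}
K.~P. Costello and G.~Elvin.
Avoiding monochromatic solutions to 3-term equations.
\emph{J. Comb.}, 14(3):281--304, 2023.

\bibitem{DMPT}
D.~Dong, N.~Mani, H.~T. Pham, and J.~Tidor.
On monochromatic solutions to linear equations over the integers.
arXiv:2410.13758, 2024.

\bibitem{FPZ21}
J.~Fox, H.~T. Pham, and Y.~Zhao.
Common and Sidorenko linear equations.
\emph{Q. J. Math.}, 72(4):1223--1234, 2021.

\bibitem{FGR88}
P.~Frankl, R.~L. Graham, and V.~R\"odl.
Quantitative theorems for regular systems of equations.
\emph{J. Combin. Theory Ser. A}, 47:246--261, 1988.

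\bibitem{GGL}
K.~Gandhi, N.~Golowich, and L.~M. Lov\'asz.
Degree of regularity of linear homogeneous equations.
arXiv:1309.7220, 2013.

\bibitem{GRR96}
R.~Graham, V.~R\"odl, and A.~Ruci\'nski.
On Schur properties of random subsets of integers.
\emph{J. Number Theory}, 61(2):388--408, 1996.

\bibitem{GRS90}
R.~L. Graham, B.~L. Rothschild, and J.~H. Spencer.
\emph{Ramsey Theory}. Wiley, second edition, 1990.

\bibitem{PRS08}
P.~A. Parrilo, A.~Robertson, and D.~Saracino.
On the asymptotic minimum number of monochromatic 3-term arithmetic progressions.
\emph{J. Combin. Theory Ser. A}, 115(1):185--192, 2008.

\bibitem{Rad33}
R.~Rado.
Studien zur Kombinatorik.
\emph{Math. Z.}, 36(1):424--470, 1933.

\bibitem{RZ98}
A.~Robertson and D.~Zeilberger.
A $2$-coloring of $[1,n]$ can have $(1/22)n^2+O(n)$ monochromatic Schur triples, but not less!
\emph{Electron. J. Combin.}, 5:Research Paper 19, 1998.

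\bibitem{Sch99}
T.~Schoen.
The number of monochromatic Schur triples.
\emph{European J. Combin.}, 20(8):855--866, 1999.

\bibitem{Var59}
P.~Varnavides.
On certain sets of positive density.
\emph{J. London Math. Soc.}, 34:358--360, 1959.

\bibitem{YM26}
G.~Yang and Y.~Mao.
Complete resolution of the Butler--Costello--Graham conjecture on monochromatic constellations.
arXiv:2604.02115, 2026.

\end{thebibliography}

\end{document}
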